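\documentclass[aps,prd,onecolumn,superscriptaddress,longbibliography]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Landau Poles of Arbitrary Scalar Extensions of the Standard Model:
A Comparison Theorem and its Consequences for Radiative Electroweak
Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the scan of the Higgs quartic coupling,
$k=\lambda(M_t)/\lambda_{\rm SM}(M_t)$, from Standard Model running to
theories with any number of additional scalars and arbitrary quartic
interactions. At one loop, we prove that the flow of every such theory is
bounded from below by a single flow of three couplings. For gauge singlets
this flow depends only on $k$ and one norm of the portal matrix, and the
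bound is optimal: it is approached by the $O(N)$ model as $N\to\infty$.
If the 125~GeV boson is the pseudo-Goldstone boson of radiatively broken
scale invariance, its mass fixes that norm. Every singlet sector then has a
Landau pole at $\ln(\Lambda_{\rm UV}/\mu_0)<0.77\sqrt2\,\pi v/M_h$, where
$\mu_0<375$~GeV is the Gildener-Weinberg scale. Hence
$\Lambda_{\rm UV}<3.2\times10^5$~GeV, and tree-level unitarity fails below
56~TeV. We also obtain explicit bounds for gauge-charged scalars, for
arbitrary vacuum alignment and for additional fermions. A low breakdown
scale was previously known for one Standard Model benchmark and from
numerical studies of particular models. Our results show that no choice of
scalar self-interactions removes it.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

With a Higgs mass of 125~GeV~\cite{Aad2012,Chatrchyan2012}, the quartic
coupling $\lambda$ of the Standard Model (SM) lies slightly below the value
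needed for a stable vacuum~\cite{Buttazzo2013,Hiller2024}. New physics that
raises $\lambda$ or its beta function can restore stability, but too large
an increase produces a Landau pole~\cite{Cabibbo1979,Lindner1986}. The
problem is acute for radiatively broken electroweak symmetry
(RBEWS)~\cite{Coleman1973}, which needs large scalar couplings to overcome
the top quark loop.

Chishtie and Homayouni~\cite{CH2025} recently mapped these possibilities in
terms of $k=\lambda(M_t)/\lambda_{\rm SM}(M_t)$. With three-loop SM running
they found stability above $k_{\rm crit}\approx1.076$. For the RBEWS
benchmark $k\approx7.2$ of Steele and Wang~\cite{Steele2013} they found a
pole near $10^5$~GeV, and they concluded that RBEWS calls for strong dynamics
at $10^4$--$10^6$~GeV. They also stressed that their scan is only a baseline,
because the fields responsible for an enhancement change the beta functions.

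Such fields have been studied one model at a time. Hiller, H\"ohne, Litim,
and Steudtner~\cite{Hiller2024} charted the stable regions of $O(N)$ and
flavor-symmetric singlet sectors, and Ref.~\cite{Bosse2026} is a recent
analysis of one real singlet. For perturbative RBEWS, low poles were found
in Refs.~\cite{Foot2007,Chway2014,Endo2015}. Chway, Derm\'i\v{s}ek, Jung, and
Kim~\cite{Chway2014} observed that $M_h$ fixes the initial slope of $\lambda$
for any number of singlets. They found a breakdown near 20~TeV in symmetric
models and stated, without a derivation, that equal couplings are not
essential. Helmboldt, Humbert, Lindner, and Smirnov~\cite{Helmboldt2017}
surveyed extensions by one or two multiplets numerically, and noted that a
stabilizing cancellation would have to come from negative terms within the
scalar sector. A general potential has $\mathcal O(N^4)$ couplings and does
generate such terms. To our knowledge, no bound covering all of these
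potentials has been given.

In this paper we prove such a bound for the one-loop renormalization group
(RG) equations. Averaging the potential over a Gaussian distribution of
fields reduces the problem to three couplings, and a maximum principle
identifies the slowest possible flow. For gauge singlets this gives the
optimal extension of the coupling scan, and for RBEWS it gives
$\Lambda_{\rm UV}<3.2\times10^5$~GeV for any number of fields, any spectrum
and any stable quartic potential. The RBEWS result uses the measured Higgs
mass and does not rely on the extrapolation behind $k\approx7.2$. The
positivity of the one-loop scalar term, our starting point, is
classical~\cite{ColemanGross1973,Rychkov2019}.

Section~\ref{sec:rg} sets up the flow and the averaged inequality.
Section~\ref{sec:results} contains the comparison theorem and the bounds.
Section~\ref{sec:discussion} discusses their meaning and limitations, and
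Sec.~\ref{sec:conclusions} concludes.

\section{Renormalization Group Analysis}
\label{sec:rg}

\subsection{Standard Model Baseline}

Let $t=\ln(\mu/\mu_0)/16\pi^2$, and let a dot denote $d/dt$. For
$V=\lambda(H^\dagger H)^2$ the one-loop SM equation is
\begin{equation}
\dot\lambda=24\lambda^2+\Gamma\lambda-F,
\label{eq:sm}
\end{equation}
where
\begin{equation}
\Gamma=12y_t^2-9g_2^2-3g'^2,\qquad
F=6y_t^4-\tfrac38\left[2g_2^4+(g_2^2+g'^2)^2\right].
\end{equation}
The coupling scan takes $\mu_0=M_t=173.34$~GeV and $\lambda_0=0.126\,k$. We
call its solution $\lambda_k(t)$. We use $M_h=125$~GeV, $v=246.22$~GeV and
the inputs of Ref.~\cite{CH2025}, for which $y_t(M_t)=0.937$ and
$F(M_t)=4.38$.

The explicit pole bounds in Secs.~\ref{sec:closed} and~\ref{sec:rbews} assume
\begin{equation}
\Gamma(t)\ge0,\qquad F(t)\le F_0\equiv F(0),\qquad F_0\ge0
\label{eq:A}
\end{equation}
on the interval considered. The SM couplings satisfy these conditions between
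10~GeV and $10^9$~GeV. In that range $F$ and $\Gamma$ decrease, and at the
upper end $y_t\approx0.6$, $g_2\approx0.58$ and
$g'\approx0.39$~\cite{Buttazzo2013}. Scalars neutral under the SM gauge group
do not change these functions at one loop.

\subsection{General Scalar Sectors and the Portal Norm}
\label{sec:class}

Collect all scalars into a real vector $\phi$, and let $V(\phi)$ be the
quartic part of the potential. Masses and cubic terms do not affect its
$\overline{\rm MS}$ running. In any renormalizable theory, at one
loop~\cite{Cheng1974,Machacek1985},
\begin{equation}
\dot V=\tfrac12\|V''\|^2+(\gamma\phi)\cdot\nabla V-U,\qquad
U=\Tr(M_F^\dagger M_F)^2-\tfrac32\Tr M_V^4 .
\label{eq:flow}
\end{equation}
Here $V''$ is the Hessian, $\|A\|^2=\Tr A^TA$, and $M_F(\phi)$ and
$M_V(\phi)$ are the Weyl fermion and vector mass matrices. The anomalous
dimension is $\gamma=\gamma_Y-3\sum g^2C$, where the Yukawa part $\gamma_Y$
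is positive semidefinite and $C$ is the quadratic Casimir of each gauge
factor. We write $\Lambda_{\rm UV}=\mu_0e^{16\pi^2t_{\rm UV}}$ for the first
scale at which a quartic coupling diverges.

Until Sec.~\ref{sec:general} we take $\phi=(H,S)$, where $S$ has any finite
number $N$ of real components in any gauge representation. We assume:
\begin{enumerate}
\item $H$ is neutral under any new gauge forces, and the only Yukawa coupling
retained is that of $H$ to the top quark.
\item At $\mu_0$, $\lambda_0\ge0$ and $V(0,S)\ge0$ for all $S$.
\item A constant $G$ satisfies $12\sum g^2C\le G$ for each multiplet in $S$
on the interval considered. For gauge singlets $G=0$.
\end{enumerate}
No global symmetry is imposed. We set $\nu=3$ if all of $S$ is neutral under
$SU(2)_L$, so that $V$ depends on $H$ only through $H^\dagger H$. Otherwise
we set $\nu=0$.

Let $n$ be the unit vector along the neutral Higgs field, so that
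$\lambda=4V(n)$. Define the portal matrix and the portal norm at $\mu_0$ by
\begin{equation}
K_{ab}=\frac{\partial^2V}{\partial S_a\partial S_b}\bigg|_{\phi=n},\qquad
\kappa_0=\|K_+\|,
\end{equation}
where $K_+$ is $K$ with its negative eigenvalues replaced by zero. For
singlets, $V=\lambda(H^\dagger H)^2+(H^\dagger H)\,S^TKS+W(S)$.

Individual portal couplings need not grow. For example, the stable potential
$W=\zeta(S_1^2-S_2^2)^2/4$ with $\zeta>0$ and $K={\rm diag}(0,K_2)$, $K_2>0$,
gives $\dot K_{11}=-2\zeta K_2$. Even the positivity of $K$ is lost under the
flow, so the beta functions cannot be compared term by term.

\subsection{Gaussian Averages of the Potential}
\label{sec:average}

Let $P=K_+/\kappa_0$, with $P=0$ if $\kappa_0=0$. This matrix is held fixed
during the flow. Let $\xi$ be a centered Gaussian vector with covariance $P$.
Odd moments vanish, so any quartic form $V$ defines three numbers through
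\begin{equation}
Q(x,y)\equiv4\left\langle V(\sqrt x\,n+\sqrt y\,\xi)\right\rangle
=\lambda x^2+2\kappa xy+\eta y^2,\qquad x,y\ge0 .
\label{eq:Q}
\end{equation}
At $\mu_0$ we have $\kappa=\Tr PK=\kappa_0$ and
$\eta=4\langle V(\xi)\rangle\ge0$.

\begin{lemma}
\label{lem:avg}
With the same average,
\begin{equation}
2\left\langle\|V''\|^2\right\rangle\ge R_\nu[Q]\equiv
2(3\lambda x+\kappa y)^2+2\nu(\lambda x+\kappa y)^2+2(\kappa x+\eta y)^2 .
\label{eq:R}
\end{equation}
For $\nu=0$ this holds for any unit vector $n$ and any covariance $P$ with
$Pn=0$ and $\|P\|\le1$.
\end{lemma}

\begin{proof}
Differentiating Eq.~(\ref{eq:Q}) twice with respect to $\sqrt x$ gives
$\langle n^TV''n\rangle=3\lambda x+\kappa y$. Gaussian integration by parts
gives $\langle\Tr PV''\rangle=2\partial_y\langle V\rangle=\kappa x+\eta y$.
If $\nu=3$, each of the three Goldstone directions $e_i$ has
$\langle e_i^TV''e_i\rangle=2\partial_x\langle V\rangle=\lambda x+\kappa y$.
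The matrices $nn^T$, $e_ie_i^T$ and $P$ are mutually orthogonal and have norm
at most one. Thus $\|V''\|^2$ is at least the sum of the squares of its inner
products with them. Now use $\langle X^2\rangle\ge\langle X\rangle^2$.
\end{proof}

To handle the gauge charges of $S$, let $Z$ act on $S$ with
$\dot Z=-(\gamma+G/4)Z$ and $Z(0)=1$. Since $\gamma+G/4$ is positive
semidefinite on $S$, the matrix $Z$ is a contraction. The Hessian of
$\hat V(H,S)=V(H,ZS)$ therefore has norm no larger than that of $V$ at
$(H,ZS)$, and Eq.~(\ref{eq:flow}) gives
\begin{equation}
\partial_t\hat V\ge\tfrac12\|\hat V''\|^2
+\tfrac{\Gamma}{4}H\cdot\nabla_H\hat V
-\tfrac G4S\cdot\nabla_S\hat V-U(H,ZS).
\label{eq:Vhat}
\end{equation}
From now on $Q$ is built from $\hat V$. This leaves $\lambda$ unchanged, and
$\hat V=V$ for gauge singlets.

The fermionic part of $U$ does not depend on $S$. The function $\Tr M_V^4$ is
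convex, since it is the fourth power of the Schatten 4-norm of a matrix
linear in $\phi$. Jensen's inequality then gives
$4\langle U\rangle\le4U(\sqrt x\,n)=Fx^2$. Averaging Eq.~(\ref{eq:Vhat}), we
obtain
\begin{equation}
\dot Q\ge R_\nu[Q]+\tfrac\Gamma2\,xQ_x-\tfrac G2\,yQ_y-Fx^2
\qquad(x,y\ge0),
\label{eq:master}
\end{equation}
where subscripts denote partial derivatives. The number of fields no longer
appears.

\subsection{The Reference Flow}

Imposing equality in Eq.~(\ref{eq:master}) defines a reference form $Q_*$
with coefficients
\begin{align}
\dot\lambda_*&=(18+2\nu)\lambda_*^2+2\kappa_*^2+\Gamma\lambda_*-F,\nonumber\\
\dot\kappa_*&=\kappa_*\left[(6+2\nu)\lambda_*+2\eta_*
+\tfrac12(\Gamma-G)\right],\label{eq:ref}\\
\dot\eta_*&=(2+2\nu)\kappa_*^2+2\eta_*^2-G\eta_*,\nonumber
\end{align}
starting from $(\lambda_0,\kappa_0,0)$. These equations preserve
$\kappa_*\ge0$ and $\eta_*\ge0$. For $\nu=3$ and $\kappa_0=0$ they reduce to
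the SM scan, Eq.~(\ref{eq:sm}). Every bound below follows from closed
formulas, with no numerical integration.

\section{Results}
\label{sec:results}

\subsection{Phase Structure and the Extremal Trajectory}

\begin{theorem}
\label{thm:comp}
Consider any model of Sec.~\ref{sec:class} whose couplings are finite on
$[0,T]$. Suppose that $\lambda_*\ge0$ wherever the reference solution exists
in $[0,T]$. Then the reference solution exists on all of $[0,T]$, and
\begin{equation}
Q(x,y,t)\ge Q_*(x,y,t)\qquad\text{for all }x,y\ge0 .
\label{eq:comp}
\end{equation}
In particular $\lambda\ge\lambda_*$, and the model has a pole no later than
the reference flow.
\end{theorem}

\begin{proof}
We adapt the first-contact argument for parabolic
inequalities~\cite{Protter1967}. Work on a closed interval $[0,T']$ on which
both solutions exist, and put $D=Q-Q_*$. Note that
$3\lambda x+\kappa y=xQ_{xx}+Q_x/2$. Applying $X^2-X_*^2\ge2X_*(X-X_*)$ to
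each square in Eq.~(\ref{eq:R}) gives $\dot D\ge LD$, where
\begin{equation}
LD=4A_1xD_{xx}+2(A_1+\nu A_2)D_x+2A_3D_y
+\tfrac\Gamma2xD_x-\tfrac G2yD_y .
\end{equation}
The coefficients $A_1=3\lambda_*x+\kappa_*y$, $A_2=\lambda_*x+\kappa_*y$ and
$A_3=\kappa_*x+\eta_*y$ are nonnegative. Initially $D=\eta(0)y^2\ge0$.

Choose a constant $\sigma$ larger than the maximum of $L[(x+y)^2]$ on the
segment $x+y=1$ for $t\in[0,T']$. For $\epsilon>0$ the form
$E=D+\epsilon e^{\sigma t}(x+y)^2$ is initially positive on the segment and
obeys $\dot E>LE$ there. Suppose that it vanishes somewhere on the segment
for a first time. At that point $\dot E\le0$.

At that time $E\ge0$ on the whole quadrant, by homogeneity. Hence
$E_{xx}=2E(1,0)\ge0$. The point is a minimum over the quadrant, so
$E_x,E_y\ge0$ and $xE_x=yE_y=0$. It follows that $LE\ge0$ and $\dot E>0$, a
contradiction. Letting $\epsilon\to0$ proves Eq.~(\ref{eq:comp}) on $[0,T']$.

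Finally, $\lambda_*+2\kappa_*+\eta_*\le Q(1,1)$ bounds the three nonnegative
reference couplings uniformly in $T'$. The reference solution therefore
extends to $T$.
\end{proof}

For gauge singlets the theorem cannot be improved at given
$(\mu_0,\lambda_0,\kappa_0)$. Take the $O(N)$ model with
$K_{ab}=\kappa\,\delta_{ab}/\sqrt N$ and $W=\eta(S^TS)^2/[4(N+2)]$, and set
$\eta(0)=0$. Its beta functions~\cite{Endo2015} are those of
Eq.~(\ref{eq:ref}) with $\nu=3$ and $G=0$, plus
\begin{equation}
\delta\dot\kappa=\frac{8\kappa^2}{\sqrt N},\qquad
\delta\dot\eta=\frac{16\kappa^2}{N}+\frac{12\eta^2}{N+2}.
\end{equation}
As $N\to\infty$, its solution converges to the reference solution on every
closed interval before the reference pole. For singlets and a given cutoff,
the $(k,\kappa_0)$ plane thus splits into three regions.

\textit{Region I: $\lambda_*$ becomes negative.} The Higgs quartic also
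becomes negative in the $O(N)$ models with large $N$, so the data
$(k,\kappa_0)$ do not guarantee stability.

\textit{Region II: $\lambda_*$ stays nonnegative and the reference flow stays
finite.} Every model has $\lambda\ge0$ for as long as its couplings are
finite, and some models reach the cutoff.

\textit{Region III: $\lambda_*$ stays nonnegative and the reference flow
diverges.} Every model has a pole below the cutoff. The reference pole is the
least upper bound of these poles.

There is a simple sufficient condition for avoiding Region~I. Let
$\Omega=\int_0^t\Gamma$. While $\lambda_*\ge0$ we have
$\kappa_*^2\ge\kappa_0^2e^\Omega$, and so
\begin{equation}
\lambda(t)\ge\lambda_*(t)\ge e^{\Omega(t)}
\left[\lambda_0+2\kappa_0^2t-\int_0^tFe^{-\Omega}\,dt'\right]
\end{equation}
until the bracket first vanishes. The spectrum enters only through
$\kappa_0$. This accounts for the $1/\sqrt N$ scaling of the minimal portal
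coupling in the $O(N)$ models of Ref.~\cite{Hiller2024}, and gives a
criterion that needs no symmetry.

Above the one-loop value of $k_{\rm crit}$, stability extends to all field
directions if the added singlet terms are nonnegative at $\mu_0$. Put
$V_k=\lambda_k(H^\dagger H)^2$, which is convex for $\lambda_k\ge0$. Then
$Y=V-V_k$ obeys $\dot Y\ge\Tr(V_k''Y'')+\frac\Gamma4H\cdot\nabla_HY$. The
right side is nonnegative at any zero of a nonnegative $Y$. The argument
above, with $|\phi|^4$ in place of $(x+y)^2$, gives $V\ge V_k$ up to the pole.

\subsection{A Closed-Form Bound on the Pole}
\label{sec:closed}

\begin{corollary}
\label{cor:pole}
Assume Eq.~(\ref{eq:A}), and define $\alpha=12+4\nu$ and
\begin{equation}
\Psi(t)=\lambda_0t+2\kappa_0^2\,\frac{Gt-1+e^{-Gt}}{G^2}-\frac{F_0t^2}{2},
\label{eq:Psi}
\end{equation}
where the middle term is $\kappa_0^2t^2$ for $G=0$. If $\alpha\Psi(T)\ge1$,
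then $t_{\rm UV}\le T$.
\end{corollary}

\begin{proof}
We may take $T$ to be the first solution of $\alpha\Psi=1$. Make the usual
Riccati substitution $u=\exp(-\alpha\int_0^t\lambda_*)$. While
$\lambda_*\ge0$, we have $u\le1$ and, from Eq.~(\ref{eq:ref}),
$u\kappa_*^2\ge\kappa_0^2e^{-Gt}$. Since $\alpha\le18+2\nu$,
\begin{equation}
\ddot u=\alpha u(\alpha\lambda_*^2-\dot\lambda_*)
\le-\alpha u(2\kappa_*^2-F)\le-\alpha\ddot\Psi .
\end{equation}
Integration gives $u\lambda_*\ge\dot\Psi$ and $u\le1-\alpha\Psi$.

The function $\dot\Psi$ is concave, nonnegative at $0$ and $T$, and not
identically zero. It is therefore positive on $(0,T)$. Also $\lambda_*>0$
just after $t=0$, because either $\lambda_0>0$ or
$\dot\lambda_*(0)=\ddot\Psi(0)>0$. Thus $\lambda_*$ cannot return to zero
before $T$. If the reference solution reached $T$, we would have $u(T)\le0$,
which is impossible. Theorem~\ref{thm:comp} completes the proof.
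\end{proof}

For the benchmark $k=7.2$ we have $\lambda_0=0.907$. With $\nu=3$, dropping
the nonnegative portal term gives
$T=[12\lambda_0+(144\lambda_0^2-12F_0)^{1/2}]^{-1}\approx0.05263$. Hence
$\Lambda_{\rm UV}<7.1\times10^5$~GeV for every singlet completion of that
benchmark.

\subsection{Radiative Symmetry Breaking Scenario}
\label{sec:rbews}

We now take the theory to be classically scale invariant and use the
construction of Gildener and Weinberg~\cite{GW1976}. At a scale $\mu_0$ the
potential is nonnegative and vanishes along a direction $n$. The one-loop
potential selects a vacuum $\phi=fn$. The fluctuation along $n$, called the
scalon, is identified with the 125~GeV boson. In this subsection $n$ is the
Higgs direction, so $f=v$ and $\lambda_0=0$. The matrix $K$ is then positive
semidefinite, and the new masses $m_a^2$ are the eigenvalues of $v^2K$.

Let $M^4=\sum_am_a^4$, $n_W=6$ and $n_Z=3$. The one-loop mass formula and
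$\overline{\rm MS}$ stationarity condition are~\cite{GW1976,Braathen2021}
\begin{gather}
M_0^4\equiv8\pi^2f^2M_h^2=M^4-12m_t^4+\sum_{i=W,Z}n_im_i^4,
\label{eq:sumrule}\\
\sum_am_a^4\Big(\ln\frac{m_a^2}{\mu_0^2}-1\Big)
-12m_t^4\Big(\ln\frac{m_t^2}{\mu_0^2}-1\Big)
+\sum_{i=W,Z}n_im_i^4\Big(\ln\frac{m_i^2}{\mu_0^2}-\frac13\Big)=0 .
\label{eq:tadpole}
\end{gather}
The first equation fixes exactly the norm that enters
Theorem~\ref{thm:comp}:
\begin{equation}
2\kappa_0^2=B+F_0,\qquad B\equiv16\pi^2M_h^2/v^2=40.70 .
\label{eq:B}
\end{equation}

The second bounds $\mu_0$. Write each logarithm as
$\ln(m^2/M^2)+\ln(M^2/\mu_0^2)$. Since $m_a\le M$ and
$\ln(m_{W,Z}^2/M^2)+2/3<0$, we find
$M_0^4[1+\ln(\mu_0^2/M^2)]\le12m_t^4\ln(M^2/m_t^2)$. With
$\delta=12m_t^4/M_0^4$ and $M^4\le M_0^4(1+\delta)$, this becomes
\begin{equation}
\mu_0\le e^{-1/2}M_0\,(1+\delta)^{1/4}
\left[\frac{12(1+\delta)}{\delta}\right]^{\delta/4}.
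\end{equation}
The factor multiplying $M_0$ increases with $\delta$. If $\mu_0\ge M_t$, the
running top mass is below 164~GeV. For $f=v$ we then have $M_0=523.0$~GeV and
$\delta\le0.1161$. In either case, for any $f\ge v$,
\begin{equation}
\mu_0<375\sqrt{f/v}\ {\rm GeV}.
\label{eq:mu0}
\end{equation}

\begin{theorem}
\label{thm:rbews}
Let the SM be extended by any number of gauge singlet scalars, with radiative
breaking along the Higgs direction at $\mu_0\ge10$~GeV. For every quartic
potential that is nonnegative at $\mu_0$, the one-loop pole satisfies
\begin{equation}
\ln\frac{\Lambda_{\rm UV}}{\mu_0}<0.77\,\frac{\sqrt2\,\pi v}{M_h}<6.74,
\qquad \Lambda_{\rm UV}<3.2\times10^5\ {\rm GeV}.
\label{eq:main}
\end{equation}
Unless the pole comes first, $\lambda$ exceeds $1$ below $8.1$~TeV, and a
tree-level $s$-wave amplitude violates $|a_0|\le1/2$ below $56$~TeV.
\end{theorem}

\begin{proof}
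Rescale the reference flow by
\begin{equation}
\tau=\sqrt{8B}\,t,\qquad a=\frac{12\lambda_*}{\sqrt{8B}},\qquad
c=\frac{2\eta_*}{\sqrt{8B}},\qquad r=\frac{\kappa_*^2}{\kappa_0^2},
\end{equation}
so that $\ln(\mu/\mu_0)=\tau\sqrt2\,\pi v/M_h=8.751\,\tau$. While
$\lambda_*\ge0$ we have $r\ge1$. Equations~(\ref{eq:A}) and~(\ref{eq:B}) then
give $2\kappa_*^2-F\ge Br$ and $2\kappa_*^2\ge Br$. So $\lambda_*$ increases
throughout, Theorem~\ref{thm:comp} applies, and
\begin{equation}
a'\ge2a^2+\tfrac32r,\qquad c'\ge c^2+r,\qquad r'\ge2(a+c)r,
\label{eq:scaled}
\end{equation}
where a prime denotes $d/d\tau$. Start from $a,c\ge0$ and $r\ge1$, and insert
each lower bound into the right sides. Three rounds of integration give
\begin{equation}
a\ge\tfrac32\tau+\tfrac{11}4\tau^3+\tfrac{193}{40}\tau^5,\quad
c\ge\tau+\tfrac76\tau^3+\tfrac{89}{60}\tau^5,\quad
r\ge1+\tfrac52\tau^2+\tfrac{61}{12}\tau^4 .
\label{eq:poly}
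\end{equation}
For $u=\exp(-2\int_0^\tau a)$, Eq.~(\ref{eq:scaled}) implies
\begin{equation}
u''\le-3ru\le-3\exp\Big(2\int_0^\tau c\Big)
\le-3\left(1+\tau^2+\tfrac{13}{12}\tau^4+\tfrac{56}{45}\tau^6\right),
\end{equation}
and therefore
\begin{equation}
0<u\le1-\tfrac32\tau^2-\tfrac14\tau^4-\tfrac{13}{120}\tau^6
-\tfrac1{15}\tau^8 .
\end{equation}
At $\tau=0.77$ the right side is $-0.008$. The pole lies before this point,
and Eq.~(\ref{eq:mu0}) gives Eq.~(\ref{eq:main}).

At $\tau=0.35$, Eq.~(\ref{eq:poly}) gives $a>0.668$, whereas $\lambda_*=1$
corresponds to $a=0.665$. At this point $\mu<21.4\,\mu_0<8.1$~TeV.

For the last claim, write $V=\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l/4!$. A
two-particle state with symmetric wave function $A$, $\|A\|=1$, has the
high-energy scalar amplitude $a_0=-\lambda_{ijkl}A_{ij}A_{kl}/32\pi$, as in
Ref.~\cite{LQT1977}. Choose $A=(\Pi_H/2+P)/\sqrt2$, where $\Pi_H$ projects
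onto the four components of $H$. Then
\begin{equation}
-32\pi a_0=6\lambda+4\kappa+\eta=Q(2,1)+2Q(1,0)
\ge\sqrt{8B}\left[\tfrac12(a+c)+\sqrt r\right].
\end{equation}
At $\tau=0.57$ the bracket exceeds $2.797$, while $16\pi/\sqrt{8B}<2.786$.
Thus $|a_0|>1/2$ at $\mu<147\,\mu_0<56$~TeV.
\end{proof}

The constant $0.77$ is close to optimal for the scalar equations alone. When
$\Gamma=F=0$, Eq.~(\ref{eq:scaled}) holds with equality. Then
$(2a/3-c)'\ge(2a/3-c)(2a/3+c)$, so $c\le2a/3$. This gives $u''\ge-3u^{-2/3}$
and $u'^2\le18(1-u^{1/3})$. A pole requires $u\to0$, so it occurs at
\begin{equation}
\tau\ge\int_0^1\frac{du}{\sqrt{18(1-u^{1/3})}}=\frac{16}{5\sqrt{18}}>0.754 .
\end{equation}

For gauge-charged scalars we use Corollary~\ref{cor:pole} with $\lambda_0=0$
and Eq.~(\ref{eq:B}). The function $\Psi$ then decreases with $F_0$, so
setting $F_0=6$ covers all $y_t(\mu_0)\le1$. Table~\ref{tab:results} lists
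the results. Weak doublets with the Higgs hypercharge have $G\approx4.2$ at
the electroweak scale, and real triplets have $G\approx10$.

\begin{table}[t]
\caption{Upper bounds on the one-loop pole for radiative breaking along the
Higgs direction. Each row holds for any number of scalars and any stable
quartic potential, subject to Eq.~(\ref{eq:A}) and the stated $G$. The first
row is Theorem~\ref{thm:rbews}. The others evaluate Eq.~(\ref{eq:Psi}) with
$F_0=6$ and use $\mu_0<375$~GeV.}
\label{tab:results}
\begin{ruledtabular}
\begin{tabular}{lccccc}
New scalars & $\nu$ & $G$ & $T$ & $\alpha\Psi(T)$ &
Bound on $\Lambda_{\rm UV}$ (GeV)\\
\hline
Gauge singlets     & 3 & 0  & 0.0427 & \ldots & $3.2\times10^5$\\
$SU(2)_L$ singlets & 3 & 12 & 0.051  & 1.013  & $1.2\times10^6$\\
$SU(2)_L$ singlets & 3 & 24 & 0.058  & 1.004  & $3.6\times10^6$\\
$SU(2)_L$ singlets & 3 & 48 & 0.087  & 1.007  & $3.5\times10^8$\\
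Any representation & 0 & 6  & 0.070  & 1.023  & $2.4\times10^7$\\
Any representation & 0 & 12 & 0.076  & 1.013  & $6.2\times10^7$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Arbitrary Vacuum Alignment and Additional Fermions}
\label{sec:general}

A weaker bound survives when the assumptions of Sec.~\ref{sec:class} are
dropped. Consider any renormalizable theory with $V\ge0$ and $V(n)=0$ at
$\mu_0$, where $n$ is now any unit vector. The Hessian $V''(n)$ is positive
semidefinite and annihilates $n$. Put $\kappa_0=\|V''(n)\|$ and
$P=V''(n)/\kappa_0$. Let $G$ bound $12\sum g^2C$ for all scalars, including
$H$, and let the contraction $Z$ act on all of them. Let $\Phi\ge0$ be a
constant such that, on the interval considered,
\begin{equation}
6\left\langle U\big(Z(n+\xi/\sqrt3)\big)\right\rangle+4U(Zn)\le\Phi .
\label{eq:Phi}
\end{equation}
Only fermion loops contribute positively to the left side.

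\begin{theorem}
\label{thm:general}
Let $\Delta=G^2+72\Phi/5$ and $J_\pm=\frac5{36}(G\pm\sqrt\Delta)$. If
$\kappa_0>J_+$, then
\begin{equation}
t_{\rm UV}\le\frac1{\sqrt\Delta}\ln\frac{\kappa_0-J_-}{\kappa_0-J_+},
\label{eq:general}
\end{equation}
with the limiting value $5/(18\kappa_0)$ for $G=\Phi=0$.
\end{theorem}

\begin{proof}
The potential $\hat V(\phi)=V(Z\phi)$ obeys
$\partial_t\hat V\ge\frac12\|\hat V''\|^2-G\hat V-U(Z\phi)$. From its average
define
\begin{equation}
J=\tfrac32Q(1,\tfrac13)+Q(1,0)=\tfrac52\lambda+\kappa+\tfrac16\eta ,
\end{equation}
so that $J(0)\ge\kappa_0$. By Lemma~\ref{lem:avg} with $\nu=0$, the Hessian
contributes at least $2\sum_iw_iX_i^2$ to $\dot J$, where
\begin{equation}
X=\left(3\lambda+\tfrac\kappa3,\ \kappa+\tfrac\eta3,\ 3\lambda,\
\kappa\right),\qquad w=\left(\tfrac32,\tfrac32,1,1\right).
\end{equation}
Since $\sum w_iX_i=3J$ and $\sum w_i=5$, the Cauchy-Schwarz inequality gives
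\begin{equation}
\dot J\ge\tfrac{18}5J^2-GJ-\Phi=\tfrac{18}5(J-J_+)(J-J_-).
\end{equation}
Integrating from $\kappa_0$ to infinity proves the claim.
\end{proof}

As an application, take any collection of singlets and doublets with
arbitrary vacuum expectation values, and retain only the top Yukawa coupling.
Let $y$ be its strength, and let $\Pi$ project onto the combination of
doublets to which it couples. Then $U\le\frac32y^4|\Pi\phi|^4$. Also
$|\Pi Z\phi|\le|\Pi'\phi|$, where $\Pi'$ is the rank-four projector onto the
range of $Z^T\Pi$.

Put $n'=\Pi'n$ and $s=|n'|^2\le1$. From $\|P\|=1$ and $Pn=0$ we have
$\Tr\Pi'P\le2$, $\Tr(\Pi'P)^2\le1$ and $n'^TPn'\le s(1-s)$. Wick's theorem
gives
\begin{equation}
\left\langle|\Pi'(n+\xi/\sqrt3)|^4\right\rangle
\le s^2+\tfrac43s(1-s)+\tfrac43s+\tfrac23\le3,
\end{equation}
so we may take $\Phi=33\max y^4$. Equation~(\ref{eq:sumrule}) gives
$\kappa_0\ge\sqrt{B/2}\;v/f$, and $v/f$ is the scalon coupling to $W$ and $Z$
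bosons in SM units.

Suppose that $v/f\ge0.95$, and that $y\le1$ and $G=5$ apply throughout the
running. Then $\kappa_0>4.28$, $J_+=3.801$ and $J_-=-2.412$.
Equations~(\ref{eq:general}) and~(\ref{eq:mu0}) give
$\Lambda_{\rm UV}<5\times10^{10}$~GeV. Mixing of this size therefore cannot
move the pole to the unification scale.

\section{Discussion}
\label{sec:discussion}

\subsection{Interpretation of the UV Pole}

A one-loop pole shows that a weakly coupled description cannot continue. It
does not determine what replaces that description. Along the reference flow
for singlet RBEWS, the first two scales in Theorem~\ref{thm:rbews} are reached
at finite coupling, so they are the more physical statements.

Our bound is uniform over models, and a particular model usually breaks down
earlier. Endo and Sumino~\cite{Endo2015} find poles between 3.5 and 37~TeV for
$O(N)$ models with $N=1$, 4 and 12, consistent with Eq.~(\ref{eq:main}). The
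absolute number $3.2\times10^5$~GeV is not optimal. It combines the largest
$\mu_0$, which occurs for one heavy scalar, with the slowest flow, which
occurs for many light ones. It also omits the acceleration due to $\Gamma>0$.
The optimal statement is Theorem~\ref{thm:comp}, at fixed $\mu_0$.

\subsection{Phenomenological Implications}

At leading order, a scalon Higgs has a trilinear coupling $5/3$ times the
tree-level SM value~\cite{Chway2014,Braathen2021}. If this scenario is
realized with gauge singlets alone, Theorem~\ref{thm:rbews} places the loss
of tree-level unitarity within tens of TeV, even if the singlets are never
observed individually.

The known models that reach the Planck scale show that our hypotheses are
needed. The model of Ref.~\cite{Chway2014} charges the new scalars under a
hidden gauge group with $g^2C\approx27$. Table~\ref{tab:results} shows that,
within the class of Sec.~\ref{sec:class} and for $y_t(\mu_0)\le1$, any
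SM-neutral sector needs $\sum g^2C>4$ at some scale merely to pass
$3.5\times10^8$~GeV. In the two-singlet model of Ref.~\cite{Helmboldt2017},
the scalon is a separate light particle, so $M_h$ does not fix $\kappa_0$.
New Yukawa couplings are a third possible escape.
Theorem~\ref{thm:general} shows that removing the pole requires
$G\kappa_0+\Phi\ge18\kappa_0^2/5$.

\subsection{Validity and Limitations}

\textit{Loop order.} The theorems are exact statements about the one-loop RG
equations. We have not proved them at higher orders, and we do not improve
the three-loop value of $k_{\rm crit}$. Along the extremal trajectory, the
two-loop scalar terms in $\dot\lambda$ are
$-(312\lambda^3+20\lambda\kappa^2)/16\pi^2$~\cite{Buttazzo2013,Hiller2024}.
They are below $9\%$ of the one-loop scalar terms for $\lambda\le1$. This
indicates the accuracy on that trajectory and is not a uniform error bound.

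\textit{Matching.} Equations~(\ref{eq:sumrule}) and~(\ref{eq:tadpole}) are
leading-order relations, and their corrections can be
sizable~\cite{Chway2014,Braathen2021,Slavich2026}. Theorem~\ref{thm:comp} and
Corollary~\ref{cor:pole} do not use them and accept corrected initial data
with $\lambda_0\ge0$. The exponent in Eq.~(\ref{eq:main}) scales as
$B^{-1/2}$. Lowering $B$ by $20\%$ at fixed $\mu_0$ raises the bound to about
$7\times10^5$~GeV.

\textit{Large electroweak sectors.} Many multiplets, or very large ones, can
violate Eq.~(\ref{eq:A}) or the assumed value of $G$.
Table~\ref{tab:results} then does not apply. Large multiplets have Landau
poles of their own, driven by gauge loops~\cite{Hamada2015}.

\section{Conclusions}
\label{sec:conclusions}

We have extended the Higgs coupling scan to arbitrary scalar sectors. At one
loop, their flow is bounded from below by three equations that do not involve
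the number of fields. For singlets, these equations give the exact least
upper bound on the Landau pole as a function of $k$ and the portal norm,
whenever the reference Higgs quartic stays nonnegative.

When the 125~GeV boson is the scalon, its mass fixes the portal norm. Every
singlet sector with breaking along the Higgs direction then loses tree-level
unitarity below 56~TeV and has a pole below $3.2\times10^5$~GeV. Explicit
bounds persist with moderate gauge charges and mixing. The low scale inferred
in Ref.~\cite{CH2025} from one benchmark thus holds for this whole class of
theories. Avoiding it requires substantial new gauge or Yukawa interactions,
or a scalon that is not the SM-like Higgs boson.

\begin{thebibliography}{99}

\bibitem{Aad2012}
G.~Aad et al.\ [ATLAS Collaboration],
Phys.\ Lett.\ B \textbf{716}, 1 (2012).

\bibitem{Chatrchyan2012}
S.~Chatrchyan et al.\ [CMS Collaboration],
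Phys.\ Lett.\ B \textbf{716}, 30 (2012).

\bibitem{Buttazzo2013}
D.~Buttazzo, G.~Degrassi, P.P.~Giardino, G.F.~Giudice, F.~Sala, A.~Salvio,
and A.~Strumia, JHEP \textbf{12}, 089 (2013) [arXiv:1307.3536].

\bibitem{Hiller2024}
G.~Hiller, T.~H\"ohne, D.F.~Litim, and T.~Steudtner,
Phys.\ Rev.\ D \textbf{110}, 115017 (2024) [arXiv:2401.08811].

\bibitem{Cabibbo1979}
N.~Cabibbo, L.~Maiani, G.~Parisi, and R.~Petronzio,
Nucl.\ Phys.\ B \textbf{158}, 295 (1979).

\bibitem{Lindner1986}
M.~Lindner, Z.\ Phys.\ C \textbf{31}, 295 (1986).

\bibitem{Coleman1973}
S.R.~Coleman and E.J.~Weinberg, Phys.\ Rev.\ D \textbf{7}, 1888 (1973).

\bibitem{CH2025}
F.A.~Chishtie and S.~Homayouni, arXiv:2511.09601.

\bibitem{Steele2013}
T.G.~Steele and Z.-W.~Wang, Phys.\ Rev.\ Lett.\ \textbf{110}, 151601 (2013).

\bibitem{Bosse2026}
M.~Bosse, G.~Hiller, D.~Litim, F.~Maltoni, M.J.~Ramsey-Musolf, S.~Tentori,
and G.~Xia, arXiv:2607.12039.

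\bibitem{Foot2007}
R.~Foot, A.~Kobakhidze, and R.R.~Volkas,
Phys.\ Lett.\ B \textbf{655}, 156 (2007).

\bibitem{Chway2014}
D.~Chway, R.~Derm\'i\v{s}ek, T.H.~Jung, and H.D.~Kim,
Phys.\ Rev.\ Lett.\ \textbf{113}, 051801 (2014) [arXiv:1308.0891].

\bibitem{Endo2015}
K.~Endo and Y.~Sumino, JHEP \textbf{05}, 030 (2015) [arXiv:1503.02819].

\bibitem{Helmboldt2017}
A.J.~Helmboldt, P.~Humbert, M.~Lindner, and J.~Smirnov,
JHEP \textbf{07}, 113 (2017) [arXiv:1603.03603].

\bibitem{ColemanGross1973}
S.R.~Coleman and D.J.~Gross, Phys.\ Rev.\ Lett.\ \textbf{31}, 851 (1973).

\bibitem{Rychkov2019}
S.~Rychkov and A.~Stergiou,
SciPost Phys.\ \textbf{6}, 008 (2019) [arXiv:1810.10541].

\bibitem{Cheng1974}
T.P.~Cheng, E.~Eichten, and L.-F.~Li, Phys.\ Rev.\ D \textbf{9}, 2259 (1974).

\bibitem{Machacek1985}
M.E.~Machacek and M.T.~Vaughn, Nucl.\ Phys.\ B \textbf{249}, 70 (1985).

\bibitem{Protter1967}
M.H.~Protter and H.F.~Weinberger,
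\textit{Maximum Principles in Differential Equations} (Prentice-Hall, 1967).

\bibitem{GW1976}
E.~Gildener and S.~Weinberg, Phys.\ Rev.\ D \textbf{13}, 3333 (1976).

\bibitem{Braathen2021}
J.~Braathen, S.~Kanemura, and M.~Shimoda,
JHEP \textbf{03}, 297 (2021) [arXiv:2011.07580].

\bibitem{LQT1977}
B.W.~Lee, C.~Quigg, and H.B.~Thacker, Phys.\ Rev.\ D \textbf{16}, 1519 (1977).

\bibitem{Slavich2026}
P.~Slavich, arXiv:2602.17643.

\bibitem{Hamada2015}
Y.~Hamada, K.~Kawana, and K.~Tsumura,
Phys.\ Lett.\ B \textbf{747}, 238 (2015) [arXiv:1505.01721].

\end{thebibliography}
\end{document}
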